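# Second-Order Orthologic: Undecidability, Incompleteness and Ω-Logic

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the complexity of *orthologic* with propositional quantifiers. Provability is undecidable, and so is every logic between second-order *additive linear logic* and the second-order logic of Hilbert lattices. Validity in complete ortholattices is recursively isomorphic to validity in Woodin's Ω-logic. In particular no effective calculus is sound and complete for complete ortholattices, which refutes a published completeness theorem.

&nbsp;

Orthologic is what remains of classical propositional logic when distributivity is dropped. Its models, the ortholattices, include the lattices of closed subspaces of Hilbert spaces. O. Laurent [Lau17] presented it as additive linear logic with one extra structural rule and two formulas per sequent. Such small sequents make provability decidable in quadratic time [GK24]. The conclusion of [Lau17] proposes to study second-order quantification in connection with complete ortholattices. S. Guilloud, S. Gambhir and V. Kunčak [GGK24] have since defined the second-order calculus, shown that quantifiers cannot be eliminated, and stated that the calculus is complete for complete ortholattices.

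The first question about this logic is whether it is still decidable. Its classical counterpart, the logic of quantified Boolean formulas, is. In linear logic, the second-order multiplicative and multiplicative-additive fragments are not [LSS95, Laf96, LS96], but the proofs use multiplicative connectives to simulate contraction. The additive fragment has no implication, and its sequents have no room for a context. It is NP-complete at first order [HH15], and we know of no earlier answer at second order.

We prove that second-order additive linear logic and second-order orthologic are both undecidable. The same reduction covers the stronger quantum logics, including those of Hilbert lattices and of finite orthomodular lattices (Theorem 3.2). It also shows that validity in complete ortholattices is not recursively enumerable, so the completeness statement of [GGK24] is false (Theorem 3.3).

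We then identify the logic of complete ortholattices up to recursive isomorphism. It is W. H. Woodin's Ω-logic, the set of sentences true in every rank $V_\alpha$ of every forcing extension (Theorem 5.3). This is proved in ZFC, and it holds for complete involutive lattices and complete orthomodular lattices as well. The main tool is a way of absorbing arbitrary equational hypotheses into a two-formula sequent (Theorem 4.2).

Several ingredients come from earlier work. Checking an encoding of counter machines in a well-chosen model is Y. Lafont's method [Laf96]. Representing operators by their graphs goes back to J. von Neumann [vN60]. The first-order theory of Hilbert lattices is known to be undecidable [Fri21], but this does not decide the question for weaker logics. P. Kremer [Kre97] showed that propositional quantifiers over intuitionistic Kripke frames have the strength of full second-order logic. D. Ikegami and J. Väänänen [IV15] related Ω-logic to Boolean-valued second-order predicate logic. The two forcing constructions of Section 5 follow standard patterns of Boolean-valued analysis [Tak78, Bel05].

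Section 1 fixes the calculi and their semantics. Section 2 translates first-order statements about a lattice into formulas, and codes relational structures in orthomodular lattices. Section 3 proves undecidability and incompleteness. Section 4 eliminates hypotheses, and Section 5 establishes the equivalence with Ω-logic.

## 1. Ortholattices and Quantifiers

**Definition 1.1** (Lattices). An *involutive lattice* is a bounded lattice with an order-reversing involution $\neg$. It is an *ortholattice* if $a\vee\neg a=\top$ for all $a$. An ortholattice is *orthomodular* if it satisfies
$$a\wedge(\neg a\vee(a\wedge b))\le b,$$
or equivalently if $a\le b$ and $\neg a\wedge b=\bot$ imply $a=b$ [Kal83]. Two elements are *orthogonal* if $a\le\neg b$.

The closed subspaces of a complex Hilbert space $H$ form a complete orthomodular lattice $\mathcal C(H)$.

Formulas are given by
$$A::=X\mid\neg X\mid\top\mid\bot\mid A\wedge A\mid A\vee A\mid\forall X\,A\mid\exists X\,A.$$
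Negation extends to all formulas by De Morgan duality, and substitution avoids capture. We write $A\vdash B$ for the sequent $\vdash\neg A,B$. In lattice notation, *second-order additive linear logic* $\mathsf{ALL}_2$ has the following rules:

$$\frac{}{\vdash\neg A,A}\,ax\qquad\frac{\vdash A,B}{\vdash B,A}\,ex\qquad\frac{\vdash A,B\quad\vdash\neg B,C}{\vdash A,C}\,cut$$

$$\frac{\vdash A_i,C}{\vdash A_1\vee A_2,C}\,\vee_i\qquad\frac{\vdash A,C\quad\vdash B,C}{\vdash A\wedge B,C}\,\wedge\qquad\frac{}{\vdash\top,C}\,\top$$

$$\frac{\vdash A[B/X],C}{\vdash\exists X\,A,C}\,\exists\qquad\frac{\vdash A,C}{\vdash\forall X\,A,C}\,\forall\quad(X\text{ not free in }C)$$

The cut rule can be eliminated from $\mathsf{ALL}_2$ by the usual reductions [Gir87]. An induction on the sum of the heights of the premises suffices, since there is no contraction and substitution preserves heights.

*Second-order orthologic* $\mathsf{OL}_2$ adds the contraction-weakening rule of [Lau17], which infers $\vdash A,B$ from $\vdash A,A$. *Second-order orthomodular logic* $\mathsf{OML}_2$ further adds the axioms $A\wedge(\neg A\vee(A\wedge B))\vdash B$.

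In an involutive lattice $L$, we interpret $\forall X$ and $\exists X$ as the meet and the join over all values of $X$ in $L$. We call $L$ a *model* if these meets and joins exist for every formula and every valuation. Every complete involutive lattice is a model. We write $A(\bar a)$ for the value of $A(\bar X)$ at $\bar a$. A sequent $A\vdash B$ is *valid* in $L$ if $A\le B$ under every valuation.

The next result is the usual Lindenbaum construction, carried out for orthologic in [GGK24].

**Proposition 1.2** (Soundness and Completeness for Models). *A sequent is provable in $\mathsf{ALL}_2$ if and only if it is valid in all models. The same holds for $\mathsf{OL}_2$ and $\mathsf{OML}_2$, with the models which are ortholattices and orthomodular lattices respectively.*

*Proof.* Soundness is an induction on proofs. Conversely, formulas modulo interprovability form a lattice of the required kind, ordered by $\vdash$.

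The class $[\exists X\,A]$ is an upper bound of the classes $[A[B/X]]$ by the $(\exists)$ rule. It is the least one: given an upper bound $[C]$, take a fresh variable for $B$ and apply $(\forall)$ to obtain $\exists X\,A\vdash C$. The case of $\forall$ is dual. By induction on $A$, the value of $A$ under the valuation $X_i\mapsto[B_i]$ therefore exists and equals $[A[\bar B/\bar X]]$. So this lattice is a model, and the valuation $X\mapsto[X]$ refutes every unprovable sequent. ∎

## 2. Conditions as Formulas

No propositional formula expresses the order relation of all ortholattices exactly (see the discussion of the implication problem in [Lau17]). We only need a translation which preserves truth in all models and is exact in a few of them.

### 2.1. The Translation

A *condition* is built from inequalities $A\le B$ between formulas by the classical connectives $\mathsf{and}$, $\mathsf{or}$, $\mathsf{not}$ and the classical quantifiers $\mathsf{some}\,X$, $\mathsf{all}\,X$. In a model, under a valuation, a condition is either true or false. An equality abbreviates two inequalities.

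A condition is *positive* if it does not use $\mathsf{not}$. This puts no restriction on the formulas inside its inequalities. It is *elementary* if these formulas are quantifier-free, so that it is an ordinary first-order formula about lattices.

With $Y$ fresh, put
$$\Box A=\forall Y\,(\neg Y\vee(Y\wedge A)),\qquad E=\Box\,\forall Y\,(\neg Y\vee Y).$$
The formula $E$ is closed, and we write $e$ for its value. We associate a formula $\langle\chi\rangle$ with each condition $\chi$. For inequalities we use the Sasaki implication:
$$\langle A\le B\rangle=\Box(\neg A\vee(A\wedge B)).$$
We then translate $\mathsf{and},\mathsf{or},\mathsf{not},\mathsf{some},\mathsf{all}$ by $\wedge,\vee,\neg,\exists,\forall$.

**Definition 2.1** (Sharp Lattice). A *sharp lattice* is a complete orthomodular lattice in which $\bot\ne\top$ and $\Box a=\bot$ for all $a\ne\top$.

**Example 2.2.** If $H\neq0$, then $\mathcal C(H)$ is sharp. Indeed, let $a\ne H$. For every line $y$ not contained in $a$ we have $\Box a\le\neg y$, and these lines span $H$.

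**Lemma 2.3** (Translation).

1. *In any model, if a positive condition $\chi$ is true, then $e\le\langle\chi\rangle$.*
2. *In a sharp lattice, $e=\top$. For any condition $\chi$, the value of $\langle\chi\rangle$ is $\top$ if $\chi$ is true and $\bot$ otherwise.*

*Proof.* (1) If $a\le b$, then
$$\forall Y\,(\neg Y\vee Y)\le\neg a\vee a=\neg a\vee(a\wedge b).$$
Since $\Box$ is monotone, $e\le\langle a\le b\rangle$. The other cases follow by induction: a meet is above $e$ when all its members are, and a join is above $e$ when one of them is.

(2) In an ortholattice $\Box\top=\top$, hence $e=\top$. By orthomodularity, $\neg a\vee(a\wedge b)=\top$ if and only if $a\le b$. This settles inequalities. On $\{\bot,\top\}$ the connectives and quantifiers behave classically. ∎

### 2.2. Coding Structures

We reserve five variables $P_0,\dots,P_4$, called *parameters*. They are never bound, and they may occur in formulas and conditions without being displayed. A lattice is *pointed* when values have been chosen for them.

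Given conditions $\delta(X)$ and $\rho(X,Y)$, we say that a pointed complete ortholattice *codes* a non-empty set $M$ with a binary relation $\varepsilon$ if:

- the set $D$ defined by $\delta$ consists of pairwise orthogonal elements different from $\bot$;
- the structure $(D,\rho)$ is isomorphic to $(M,\varepsilon)$.

In that case, for $d\in D$ and $D'\subseteq D$,
$$d\le\bigvee D'\iff d\in D',\tag{1}$$
because any $d\notin D'$ is orthogonal to $\bigvee D'$.

**Lemma 2.4** (Coding). *There are elementary conditions $\delta$ and $\rho$ such that every $(M,\varepsilon)$ is coded, for suitable values of the parameters:*

1. *in $\mathcal C(H)$, provided $M$ is at most countable and $\dim H\ge2|M|$;*
2. *in some sharp lattice, which is finite if $M$ is finite.*

*Proof.* We give one pair of conditions for each item, using only $P_0,\dots,P_3$. The two pairs are then combined by a case distinction on whether $P_4=\top$.

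(1) Assume $M\subseteq\mathbb N$, and take an orthonormal family $(x_m,y_m)_{m\in M}$. Let $p_0$ be the closed span of the $x_m$. Define bounded operators from $p_0$ to $\neg p_0$ by
$$T_1x_m=y_m,\qquad T_2x_m=2^{-m}y_m,\qquad T_3x_m=\sum_{n\,:\,m\,\varepsilon\,n}2^{-m-n}y_n.$$
For $i=1,2,3$, let $p_i$ be the closed subspace $\{v+T_iv\mid v\in p_0\}$. Put
$$Z\cdot X=\neg P_0\wedge(P_0\vee(Z\wedge(X\vee\neg P_0))).$$
For $v\in p_0$ we have $p_i\wedge(\mathbb Cv\vee\neg p_0)=\mathbb C(v+T_iv)$, and hence $p_i\cdot\mathbb Cv=\mathbb CT_iv$.

Let $\delta(X)$ say that $X$ is an atom below $P_0$ with $P_1\cdot X=P_2\cdot X$. As the numbers $2^{-m}$ are distinct, it defines the lines $\mathbb Cx_m$. Let $\rho(X,Y)$ say that $P_3\cdot X$ is not orthogonal to $P_1\cdot Y$. It holds of $(\mathbb Cx_m,\mathbb Cx_n)$ exactly when $m\mathrel\varepsilon n$.

(2) Consider the graph with vertex set $W=M\times\{0,1,2\}$ and edges
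$$\{(m,0),(m,1)\}\text{ and }\{(m,1),(m,2)\}\text{ for }m\in M,\qquad\{(m,0),(n,2)\}\text{ for }m\mathrel\varepsilon n.$$
The *points* are the vertices, together with two *twins* $f^+,f^-$ for each edge $f$. The *support* of a vertex $v$ is $\{v\}$, and that of $f^\pm$ is $f$. Two points are orthogonal if they have disjoint supports or are each other's twin. This relation is symmetric and irreflexive. So the *closed* sets, those of the form $\Sigma^\perp$, form a complete ortholattice $L^\circ$ whose meets are intersections.

For $S\subseteq W$, let $[S]$ be the set of points with support included in $S$. Call a point $f^\pm\in\Sigma$ *isolated* in $\Sigma$ if no other point of $\Sigma$ has a support meeting $f$. The definition of orthogonality gives
$$\Sigma^\perp=[W\setminus\operatorname{supp}\Sigma]\cup\{\text{twins of the isolated points of }\Sigma\}.$$
Every closed set is thus of the form $[S]\cup I$, where $I$ consists of points $f^\pm$ whose supports are disjoint from $S$ and from one another. We also get $S^{\perp\perp}=[S]$ for $S\subseteq W$. All singletons are closed, since $\{v\}=[\{v\}]$ and $\{f^\pm\}=((W\setminus f)\cup\{f^\mp\})^\perp$.

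To prove orthomodularity, let $\Sigma=[S]\cup I$ and $\Sigma'=[S']\cup I'$ be closed, with $\Sigma\subseteq\Sigma'$ and $\Sigma^\perp\cap\Sigma'=\emptyset$. A point of $I'$ is orthogonal to all the other points of $\Sigma'$, so it must belong to $\Sigma$. Suppose $v\in S'\setminus S$. Since $v\notin\Sigma^\perp$, it lies in the support of some $x\in I$. As $x\in\Sigma'$ and its support meets $S'$, we have $x\in[S']$. The twin of $x$ then belongs to $\Sigma^\perp\cap\Sigma'$, a contradiction. Hence $S'\subseteq S$ and $\Sigma=\Sigma'$.

Let $L$ be $L^\circ$ with two new elements $t,\neg t$, each comparable only with itself, $\bot$ and $\top$. This is again a complete orthomodular lattice. For each $a\ne\top$ there is $y$ with $y\wedge a=\neg y\wedge a=\bot$: take $y=t$ if $a\in L^\circ$, and a singleton otherwise. Then $\Box a\le\neg y\wedge y=\bot$, so $L$ is sharp.

Finally, for $i=0,1,2$, let $p_i=M\times\{i\}$. This set is closed because it includes no edge. Two distinct vertices are adjacent exactly when their join lies above a third atom, which is an elementary condition. Let $\delta(X)$ say that $X$ is an atom below $P_0$. Let $\rho(X,Y)$ say that there are atoms $Y_1\le P_1$ and $Y_2\le P_2$ such that consecutive terms of $Y,Y_1,Y_2,X$ are adjacent. It holds of $(m,0)$ and $(n,0)$ exactly when $m\mathrel\varepsilon n$. ∎

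We fix these conditions $\delta$ and $\rho$. A first-order statement about sets placed in quotation marks denotes the elementary condition obtained by reading $\in$ as $\rho$ and restricting all variables, free or bound, to $\delta$.

## 3. Undecidability

### 3.1. Encoding Machines

*Patterns* are given by $t::=0\mid X\mid Y\mid(t,t)$, and *trees* are patterns without variables. A *machine* $\mathcal M$ consists of a tree $c_0$ and finitely many rules $l\to r$ between patterns. We require that each $l$ is a pair, that the variables of $r$ occur in $l$, and that no tree is an instance of the left-hand sides of two rules.

Rewriting at the root produces a unique *run* $c_0,c_1,\dots$. The machine *halts* if the run is finite, and it *cycles* if some tree occurs twice in the run.

Two-counter machines [Min67] are a special case. Write $n+1$ as $(n,0)$, and a configuration with state $i$ and counters $m,n$ as $(i,(m,n))$. The operations on the first counter become
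$$(i,(X,Y))\to(j,((X,0),Y)),\qquad(i,((X,0),Y))\to(j,(X,Y)),\qquad(i,(0,Y))\to(j,(0,Y)),$$
and similarly for the second.

From a program one can compute a machine which halts if the program returns $0$ and cycles if it returns $1$. So the halting machines and the cycling machines form an effectively inseparable pair [Rog67].

We identify trees with hereditarily finite sets, taking $\emptyset$ for $0$ and Kuratowski pairs for pairs. Define
$$\mathrm{Nil}=\exists U\,(U\wedge\langle\text{“}U=\emptyset\text{”}\rangle),\qquad\mathrm{Pair}(X,Y)=\exists U\,(U\wedge\langle\text{“}U=(X,Y)\text{”}\rangle).$$
A pattern $t$ gives a formula $\hat t$, by replacing $0$ with $\mathrm{Nil}$ and pairing with $\mathrm{Pair}$. Put
$$\mathrm{Pre}(K)=\bigvee_{l\to r}\exists X\,\exists Y\,\bigl(\hat l\wedge\langle E\wedge\hat r\le K\rangle\bigr),$$
and let $S_{\mathcal M}$ be the sequent
$$E\ \vdash\ \bigl\langle\,\mathsf{some}\,K\ \bigl(E\wedge\hat c_0\le K\ \ \mathsf{and}\ \ K\le\mathrm{Pre}(K)\bigr)\bigr\rangle.$$
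Informally, $K$ is a set of configurations which contains $c_0$ and in which every configuration has a successor.

**Proposition 3.1** (Simulation).

1. *If $\mathcal M$ cycles, then $S_{\mathcal M}$ is provable in $\mathsf{ALL}_2$.*
2. *If $\mathcal M$ does not halt, then $S_{\mathcal M}$ is valid in all complete involutive lattices.*
3. *If $\mathcal M$ halts, then $S_{\mathcal M}$ fails in some finite orthomodular lattice. It also fails in $\mathcal C(H)$ whenever the dimension of $H$ is infinite or is a large enough integer.*

*Proof.* For (1) and (2), the run is infinite. Take a pointed model in which the join
$$k=\bigvee_i(e\wedge\hat c_i)$$
exists. For each $i$ there are a rule $l\to r$ and trees $s,s'$ with $c_i=l(s,s')$ and $c_{i+1}=r(s,s')$. Let $a,b$ be the values of $\hat s,\hat s'$. Then $e\wedge\hat r(a,b)=e\wedge\hat c_{i+1}\le k$, so Lemma 2.3(1) gives
$$e\wedge\hat c_i\ \le\ \hat l(a,b)\wedge\langle e\wedge\hat r(a,b)\le k\rangle\ \le\ \mathrm{Pre}(k).$$
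Thus $e\wedge\hat c_0\le k\le\mathrm{Pre}(k)$. By Lemma 2.3(1) again, $S_{\mathcal M}$ holds. No property of the operations $\mathrm{Nil}$ and $\mathrm{Pair}$ has been used.

The join $k$ exists in every complete lattice, which proves (2). If $\mathcal M$ cycles, it is a finite join and exists in every model. Then (1) follows from Proposition 1.2.

For (3), choose $n$ such that the finite rank $V_n$ contains every tree of the run. By Example 2.2 and Lemma 2.4, it is enough to refute $S_{\mathcal M}$ in any sharp lattice coding $(V_n,\in)$.

Identify $V_n$ with $D$, and recall that $\bot\notin D$. We use Lemma 2.3(2) and the transitivity of $V_n$. The value of $\mathrm{Nil}$ is the element $\emptyset$ of $D$. The value of $\mathrm{Pair}(a,b)$ is $(a,b)$ if $a$, $b$ and $(a,b)$ belong to $D$, and it is $\bot$ otherwise. Induction on a pattern $t$ then gives two facts, in which arguments not occurring in $t$ are ignored:

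- if $\hat t(a,b)$ is a tree $c\in D$, then $a,b$ are trees and $c=t(a,b)$;
- if $a,b$ are trees and $t(a,b)\in D$, then $\hat t(a,b)=t(a,b)$.

Suppose $S_{\mathcal M}$ holds. By Lemma 2.3(2), there is $k$ with $c_0\le k\le\mathrm{Pre}(k)$. Moreover $\mathrm{Pre}(k)$ is the join of the values $\hat l(a,b)$ such that $\hat r(a,b)\le k$, and these values lie in $D\cup\{\bot\}$.

If $c_i\le k$, then $c_i$ is one of these values by equivalence (1) of Section 2.2. By the two facts, a rule applies to $c_i$ and $c_{i+1}\le k$. Starting from $c_0$, we conclude that the run is infinite, a contradiction. ∎

### 3.2. Provability and Validity

Call a class of complete involutive lattices *rich* if it contains at least one of the following:

- one lattice $\mathcal C(H)$ with $H$ of infinite dimension;
- the lattices $\mathcal C(\mathbb C^n)$ for infinitely many $n$;
- all finite orthomodular lattices.

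**Theorem 3.2** (Undecidability). *Let $\mathcal L$ be a set of sequents which contains the theorems of $\mathsf{ALL}_2$ and is sound for a rich class. Then $\mathcal L$ is undecidable. If it is recursively enumerable, it is $\Sigma^0_1$-complete. In particular, provability in each of $\mathsf{ALL}_2$, $\mathsf{OL}_2$ and $\mathsf{OML}_2$ is $\Sigma^0_1$-complete.*

*Proof.* By Proposition 3.1, the set $\{\mathcal M\mid S_{\mathcal M}\in\mathcal L\}$ contains all cycling machines and no halting machine. A set separating an effectively inseparable pair is not recursive. If it is recursively enumerable, it is creative, hence many-one complete [Rog67]. ∎

Since $\mathsf{ALL}_2$ has cut elimination, the theorem also applies to the cut-free versions of the three calculi.

**Theorem 3.3** (Incompleteness). *Validity in any rich class is $\Pi^0_1$-hard. Hence no calculus with a recursively enumerable set of theorems is sound and complete for complete ortholattices.*

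*Proof.* By Proposition 3.1, $S_{\mathcal M}$ is valid in the class if and only if $\mathcal M$ does not halt. ∎

This contradicts the completeness lemma of [GGK24, Section 2.3], which concerns the same semantics. The argument given there passes from the Lindenbaum algebra to its MacNeille completion. That embedding preserves existing joins and meets. However, it enlarges the range of the quantifiers, so it need not preserve the values of formulas. The part of the argument preceding the completion gives Proposition 1.2 for $\mathsf{OL}_2$.

## 4. Elimination of Hypotheses

In an arbitrary complete lattice, Lemma 2.3 handles positive conditions only. To go further we need to reason under hypotheses such as orthomodularity. We do so by letting an element $k$ of the lattice describe a quotient in which the hypotheses hold.

This element will be a fixed point of a definable monotone map. We must prevent it from describing the trivial quotient of a sharp lattice which already satisfies the hypotheses. The following notion will force $k=\bot$ there.

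**Definition 4.1** (Gauge). A formula $N(Z)$ is a *gauge* in a pointed complete involutive lattice if there are elements $u_0,u_1,\dots$ with meet $\bot$ such that:

- $\bot\ne N(h)\le u_0$ for all $h$;
- $N(h)\le u_{n+1}$ whenever $\bot\ne h\le u_n$.

A set $\Gamma$ of inequalities between formulas *holds* in a pointed lattice if its members are true for all values of the variables other than the parameters.

**Theorem 4.2** (Elimination of Hypotheses). *From a finite set $\Gamma$ of inequalities and a formula $N(Z)$, one can compute a sequent $S$ with the following properties.*

1. *If $S$ fails in some complete involutive lattice, then $\Gamma$ holds in some pointed complete involutive lattice with $\bot\ne\top$.*
2. *$S$ fails in every pointed sharp lattice in which $\Gamma$ holds and $N$ is a gauge.*

*Proof.* Let $\mathcal F$ be the finite set of sub-formulas occurring in $\Gamma$, together with their negations. Consider the following closure rules for a binary relation $\sqsubseteq$ on a pointed model:

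- (R1) if $a\le b$, then $a\sqsubseteq b$;
- (R2) if $a\sqsubseteq b$ and $b\sqsubseteq c$, then $a\sqsubseteq c$;
- (R3) if $a\sqsubseteq b$, then $\neg b\sqsubseteq\neg a$;
- (R4) if $a\sqsubseteq c$ and $b\sqsubseteq c$, then $a\vee b\sqsubseteq c$;
- (R5) $\top\sqsubseteq e$;
- (R6) $A(\bar a)\sqsubseteq B(\bar a)$, for each inequality $A\le B$ of $\Gamma$;
- (R7) if $C(z,\bar a)\sqsubseteq b$ for all $z$, then $\exists Z\,C(Z,\bar a)\sqsubseteq b$, for each formula $\exists Z\,C$ in $\mathcal F$.

Define a formula, a positive condition and a second formula:
$$\begin{aligned}
\mathrm{Tag}(X,Y,Z)&=E\wedge N(Z)\wedge\neg\langle X\le Y\rangle,\\
X\sqsubseteq_KY\ &:\ \ \mathsf{some}\,Z\ \bigl(\mathrm{Tag}(X,Y,Z)\le K\bigr),\\
J(K,Y)&=\exists U\,\bigl(U\wedge\langle U\sqsubseteq_KY\rangle\bigr).
\end{aligned}$$

Let $\Phi(K,X,Y)$ say that either $X\le J(K,Y)$, or $(X,Y)$ is the conclusion of an instance of (R1)–(R7) whose premises hold for $\sqsubseteq_K$. This is a finite disjunction of positive conditions. For example, a rule (R7) contributes
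$$\mathsf{some}\,\bar U\ \Bigl(X=\exists Z\,C(Z,\bar U)\ \ \mathsf{and}\ \ \mathsf{all}\,Z\ \bigl(C(Z,\bar U)\sqsubseteq_KY\bigr)\Bigr).$$
Finally, put
$$F(K)=\exists X\,\exists Y\,\bigl(\mathrm{Tag}(X,Y,K)\wedge\langle\Phi(K,X,Y)\rangle\bigr),\qquad G(K)=\exists Z\,F(Z\wedge K),$$
and let $S$ be
$$E\ \vdash\ \bigl\langle\,\mathsf{some}\,K\ \bigl(K\le G(K)\ \ \mathsf{and}\ \ \top\sqsubseteq_K\bot\bigr)\bigr\rangle.$$
In any model, $G(k)=\bigvee_{h\le k}F(h)$. So $G$ is monotone and $F(k)\le G(k)$.

*Proof of (1).* Suppose $S$ fails in a pointed complete involutive lattice $L$. By the Knaster–Tarski theorem, there is $k$ with $G(k)=k$. Write $\sqsubseteq$ for $\sqsubseteq_k$. By Lemma 2.3(1) and the failure of $S$, we have $\top\not\sqsubseteq\bot$.

If $\Phi(k,a,b)$ is true, then $\mathrm{Tag}(a,b,k)\le e\le\langle\Phi(k,a,b)\rangle$. Hence $\mathrm{Tag}(a,b,k)\le F(k)\le k$. We have proved
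$$\Phi(k,a,b)\implies a\sqsubseteq b.\tag{2}$$
In particular, $\sqsubseteq$ is closed under (R1)–(R7).

By (R1) and (R2), $\sqsubseteq$ is a preorder extending $\le$. Let $Q$ be the associated ordered set and $\pi:L\to Q$ the projection. By (R1) and (R4), $\pi$ preserves the bounds and binary joins. By (R3), negation induces an order-reversing involution on $Q$. So $Q$ is an involutive lattice with $\bot\ne\top$, and $\pi$ is a surjective homomorphism. By (R5), $\pi(e)=\top$. We point $Q$ by the images of the parameters.

We show that $Q$ is complete. Given a family $(a_i)$ in $L$, let $m=\bigvee_i(a_i\wedge e)$. Then $\pi(a_i)=\pi(a_i\wedge e)\le\pi(m)$. Suppose $\pi(b)$ is another upper bound, that is, $a_i\sqsubseteq b$ for all $i$. Lemma 2.3(1) gives $a_i\wedge e\le J(k,b)$ for all $i$. Thus $m\le J(k,b)$, and $m\sqsubseteq b$ by implication (2). So $\pi(m)$ is the join of the $\pi(a_i)$.

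Next we show, by induction on the size of $C\in\mathcal F$, that $\pi(C(\bar a))$ is the value of $C$ at $\pi(\bar a)$ in $Q$. Propositional connectives are preserved by $\pi$. For an existential formula, (R1) and (R7) give
$$\pi(\exists Z\,C(Z,\bar a))=\bigvee_{z\in L}\pi(C(z,\bar a)),$$
and we conclude by the induction hypothesis and the surjectivity of $\pi$. A universal formula is the negation of an existential formula of $\mathcal F$ of the same size, so that case follows too. By (R6), $\Gamma$ holds in $Q$.

*Proof of (2).* We use Lemma 2.3(2) throughout. The value of $\mathrm{Tag}(a,b,z)$ is $\bot$ if $a\le b$, and it is $N(z)\ne\bot$ otherwise. So $\sqsubseteq_\bot$ is the order $\le$, and $J(\bot,b)=b$.

The order is closed under (R1)–(R7), because $e=\top$ and $\Gamma$ holds. Hence $\Phi(\bot,a,b)$ implies $a\le b$, and $F(\bot)=\bot$. Since $F(h)\le N(h)$ for every $h$, we get
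$$G(k)\le\bigvee_{\bot\ne h\le k}N(h).$$

Suppose $k\le G(k)$. Then $k\le u_0$, and $k\le u_n$ implies $k\le u_{n+1}$. So $k=\bot$, and $\top\sqsubseteq_k\bot$ is false. The right-hand side of $S$ thus has value $\bot$, while its left-hand side has value $\top$. ∎

## 5. The Logic of Complete Ortholattices

We work in ZFC. As usual, statements about forcing extensions $V[\mathcal G]$ abbreviate statements about Boolean-valued universes $V^{\mathbb B}$ [Bel05].

A first-order sentence $\sigma$ of set theory is *Ω-valid* if, in every forcing extension, $(V_\alpha,\in)\models\sigma$ for all $\alpha>0$. This is Woodin's relation $\models_\Omega\sigma$ (see [BCL06]).

We use the following theorem, which goes back to D. Scott and R. Montague (see [But21, Section 6]). *There is a monadic second-order sentence whose models, under full semantics, are exactly the structures isomorphic to some $(V_\alpha,\in)$ with $\alpha>0$.* Add to it the statement that every set belongs to a set. We obtain a sentence $\Lambda$ characterising the $V_\lambda$ with $\lambda$ a limit ordinal. In these structures, the sets $V_\beta$ with $\beta<\lambda$ are defined by a fixed first-order formula.

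### 5.1. From Lattices to Forcing Extensions

We recall the standard properties of the *centre* of a complete orthomodular lattice [Kal83]. It consists of the elements $c$ such that $y=(y\wedge c)\vee(y\wedge\neg c)$ for all $y$. It is a Boolean subalgebra closed under arbitrary joins and meets. For $c$ in the centre, the map $a\mapsto c\wedge a$ preserves arbitrary joins, and $c\wedge\neg a=c\wedge\neg(c\wedge a)$.

**Proposition 5.1** (Encoding Set Theory). *From a monadic second-order sentence $\theta$ in the language $\{\in\}$, one can compute a sequent $S_\theta$ with the following properties.*

1. *If $S_\theta$ fails in a complete involutive lattice, then, in some forcing extension, $\theta$ fails in $V_\lambda$ for some limit ordinal $\lambda$.*
2. *If $\theta$ fails in $V_\lambda$ with $\lambda$ a limit ordinal, then $S_\theta$ fails in every sharp lattice coding $(V_\lambda,\in)$.*

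*Proof.* Translate the sentence "$\Lambda$ and not $\theta$" into an elementary condition as follows. Individual variables are restricted to $\delta$, and $\in$ is read as $\rho$. Monadic variables range over all lattice elements, with $X\le K$ expressing that the individual $X$ has the property $K$.

Let $\psi$ be the conjunction of this translation with the statement that $\delta$ defines a non-empty set of pairwise orthogonal elements different from $\bot$. In a complete ortholattice, equivalence (1) of Section 2.2 shows that every subset of such a set is represented by its join. So a pointed complete ortholattice satisfies $\psi$ if and only if it codes some $V_\lambda$, with $\lambda$ a limit, in which $\theta$ fails.

Let $\Gamma$ consist of the four inequalities
$$\top\le X\vee\neg X,\qquad X\wedge(\neg X\vee(X\wedge Y))\le Y,$$
$$Y\le(Y\wedge\Box X)\vee(Y\wedge\neg\Box X),\qquad\top\le\langle\psi\rangle.$$
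Call *numbers* the elements $U$ satisfying “$U$ is a natural number”. Let $\nu(U,Z)$ say that $U$ is a number and that either $Z$ is orthogonal to all numbers, or $Z$ is not orthogonal to some number smaller than $U$. Put $N(Z)=\exists U\,(U\wedge\langle\nu(U,Z)\rangle)$. We take for $S_\theta$ the sequent that Theorem 4.2 associates with $\Gamma$ and $N$.

*Proof of (2).* In such a lattice, $\Gamma$ holds by Lemma 2.3(2) and because $\Box$ only takes the values $\bot$ and $\top$. It remains to check that $N$ is a gauge.

Let $d_0,d_1,\dots$ be the numbers, and let $u_n=\bigvee_{m\ge n}d_m$. The meet of the $u_n$ is below $u_0$ and orthogonal to every $d_m$, so it is $\bot$. If $h$ is orthogonal to all numbers, then $N(h)=u_0$. Otherwise $N(h)=u_{j+1}$, where $j$ is least such that $h$ is not orthogonal to $d_j$. If $\bot\ne h\le u_n$, we are in the second case with $j\ge n$, so $N(h)\le u_{n+1}$.

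*Proof of (1).* By Theorem 4.2, $\Gamma$ holds in a pointed complete involutive lattice $Q$ with $\bot\ne\top$. Then $Q$ is orthomodular, all values of $\Box$ lie in its centre $\mathbb B$, and $\langle\psi\rangle=\top$. It follows that the translation of any condition takes its values in $\mathbb B$.

For $c\in\mathbb B$ and $a,b\in Q$, we claim that
$$c\le\langle a\le b\rangle\iff c\wedge a\le b.\tag{3}$$
Let $x=\neg a\vee(a\wedge b)$. Taking $Y=\top$ in the definition of $\Box$ gives $\Box x\le x$. So $c\le\Box x$ implies $c\wedge a\le x\wedge a\le b$. Conversely, if $c\wedge a\le b$, then $c=(c\wedge\neg a)\vee(c\wedge a)\le x$. For every $y$ we then have $c=(c\wedge\neg y)\vee(c\wedge y)\le\neg y\vee(y\wedge x)$. Hence $c\le\Box x$.

Now force with $\mathbb B$, and let $\mathcal G$ be the generic ultrafilter. In $V[\mathcal G]$, identify $a,b\in Q$ when $c\wedge a=c\wedge b$ for some $c\in\mathcal G$. By the properties of the centre this is a congruence, so the quotient $Q_{\mathcal G}$ is an ortholattice. By (3), $[a]\le[b]$ if and only if $\langle a\le b\rangle\in\mathcal G$.

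By genericity, the join of a family in $\mathbb B$ belonging to $V$ is in $\mathcal G$ exactly when one of its members is, and dually for meets. An induction on elementary conditions $\chi$ therefore gives
$$Q_{\mathcal G}\models\chi([\bar a])\iff\langle\chi(\bar a)\rangle\in\mathcal G,$$
where the value on the right is computed in $Q$. In particular, $Q_{\mathcal G}$ satisfies $\psi$.

It remains to prove that $Q_{\mathcal G}$ is complete in $V[\mathcal G]$. Each of its subsets has the form $\{[a]\mid s_a\in\mathcal G\}$ for a family $(s_a)_{a\in Q}$ of elements of $\mathbb B$ belonging to $V$. Indeed, choose a name for the preimage of the subset in $Q$, and let $s_a$ be the Boolean value of the membership of $a$.

Let $m=\bigvee_a(s_a\wedge a)$, computed in $Q$. If $s_a\in\mathcal G$, then $[a]\le[m]$. Suppose $[b]$ is another upper bound. Then $\neg s_a\vee\langle a\le b\rangle\in\mathcal G$ for every $a\in Q$, so the meet $c$ of these elements belongs to $\mathcal G$. By (3), $c\wedge s_a\wedge a\le b$ for every $a$. Since $c$ is central, $c\wedge m\le b$, and so $[m]\le[b]$.

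Thus, in $V[\mathcal G]$, the lattice $Q_{\mathcal G}$ is a pointed complete ortholattice satisfying $\psi$. It codes a $V_\lambda$ of that extension in which $\theta$ fails. ∎

### 5.2. From Forcing Extensions to Lattices

Let $\mathcal K$ be one of three classes: complete involutive lattices, complete ortholattices or complete orthomodular lattices.

**Lemma 5.2** (Descent). *If, in some forcing extension, a sequent fails in a member of $\mathcal K$, then it already fails in a member of $\mathcal K$ in $V$.*

*Proof.* Restrict the complete Boolean algebra to a non-zero element forcing the failure. By the maximum principle, there are names for a member $\dot L$ of $\mathcal K$ and for a valuation refuting the sequent in it, with Boolean value $1$.

Let $L$ consist of the names $a$ with $\|a\in\dot L\|=1$, taken modulo $\|a=b\|=1$. This is a set, the *core* of $\dot L$ [Bel05]. By the maximum principle the operations of $\dot L$ induce operations on $L$, and these satisfy the identities defining $\mathcal K$. We have $a\le b$ in $L$ if and only if $\|a\le b\|=1$.

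Given a family $(a_i)$ in $L$, a name for the join of the $a_i$ in $\dot L$ is their join in $L$. The same holds for meets. So $L$ belongs to $\mathcal K$.

By mixing, it is forced that every element of $\dot L$ is the value of some name in $L$. An induction on formulas now shows that the value of $A(\bar a)$ in $L$ is a name for its value in $\dot L$. The sequent therefore fails in $L$. ∎

### 5.3. The Exact Complexity

**Theorem 5.3** (Equivalence with Ω-Logic). *The set of sequents valid in all complete ortholattices is recursively isomorphic to the set of Ω-valid sentences. The same holds for complete involutive lattices and for complete orthomodular lattices.*

*Proof.* Given a sentence $\sigma$, let $\theta$ say that every non-empty set of the form $V_\beta$ satisfies $\sigma$. If $\sigma$ is Ω-valid, then $S_\theta$ is valid in all complete involutive lattices by Proposition 5.1(1).

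If $\sigma$ is not Ω-valid, then $\theta$ fails in some $V_\lambda$ of some forcing extension, with $\lambda$ a limit. Apply Lemma 2.4(2) and Proposition 5.1(2) inside that extension. There, $S_\theta$ fails in a complete orthomodular lattice. By Lemma 5.2, it also fails in one in $V$. So Ω-validity many-one reduces to validity in $\mathcal K$.

Conversely, given a sequent $S$, let $\sigma_S$ be the sentence "if there is no largest ordinal, then $S$ is valid in every member of $\mathcal K$". It is true in $V_\alpha$ when $\alpha$ is a successor.

When $\alpha$ is a limit, $V_\alpha$ is transitive and closed under products and power sets. So it is correct about whether one of its elements is a member of $\mathcal K$ satisfying $S$. Every lattice belongs to such a $V_\alpha$. Hence $\sigma_S$ is Ω-valid if and only if $S$ is valid in $\mathcal K$ in every forcing extension. By Lemma 5.2, and since $V$ is a trivial extension of itself, this holds if and only if $S$ is valid in $\mathcal K$.

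Both reductions can be made injective, by adding a trivially valid conjunct which records the input. Myhill's isomorphism theorem [Rog67] then gives a recursive isomorphism. ∎

Two consequences can be stated without reference to forcing.

**Corollary 5.4** (Beyond Arithmetic).

1. *Consider any class of complete involutive lattices containing some $\mathcal C(H)$ with $H$ of infinite dimension. Validity in this class is both $\Sigma^1_2$-hard and $\Pi^1_2$-hard.*
2. *One can write down a sequent which, provably in ZFC, is valid in all complete ortholattices if and only if there is no inaccessible cardinal.*

*Proof.* (1) Read a $\Sigma^1_2$ or $\Pi^1_2$ sentence $\tau$ as a monadic sentence about $V_\omega$. Let $\theta$ be "if there is no limit ordinal, then $\tau$".

If $\tau$ is true, it is true in all forcing extensions by Shoenfield's absoluteness theorem [Jec03]. So $S_\theta$ is valid by Proposition 5.1(1). If $\tau$ is false, then $\theta$ fails in the countable structure $V_\omega$. So $S_\theta$ fails in $\mathcal C(H)$ by Lemma 2.4(1) and Proposition 5.1(2).

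(2) Let $\theta$ say that there is no inaccessible cardinal. For $\lambda$ a limit, $V_\lambda$ is correct about inaccessibility. An inaccessible cardinal of a forcing extension is inaccessible in $V$. So $S_\theta$ has the required property, by Proposition 5.1 and Lemma 2.4(2). ∎

## 6. Conclusion

With propositional quantifiers, provability in orthologic becomes $\Sigma^0_1$-complete, and validity in complete ortholattices becomes equivalent to Ω-logic. Both results remain true if orthomodularity is added, and also if the contraction-weakening rule and the law $a\vee\neg a=\top$ are removed. The difficulty thus lies in the additive connectives and the quantifiers themselves.

No refinement of proof search, by focusing or otherwise, can turn the full second-order calculus into a decision procedure. Our sequents use many nested quantifiers, and it would be useful for automated reasoning to know which restrictions on alternation restore decidability. On the semantic side, Theorem 3.3 applies to complete modular ortholattices, but we have not determined the exact complexity of their logic.
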